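# The stationary inviscid limit to shear flows without boundary-layer equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iyer and Zhou constructed steady Navier–Stokes flows in a short channel that are uniformly $O(\varepsilon)$-close to a given no-slip shear flow. We give a short, elementary proof. One explicit formula replaces their hierarchy of Euler and boundary-layer correctors. One test function, a weighted backward difference, replaces their energy estimate, positivity estimate and Stokes corner regularity. The proof works for channels of every length and needs less flatness of the profile.

## 1. Introduction

Let $\Omega=(0,L)\times(0,2)$ and $\mathbf u^0=(\mu(y),0)$. We seek $\mathbf u=(u,v)$ close to $\mathbf u^0$ such that
$$
\mathbf u\cdot\nabla\mathbf u+\nabla p=\varepsilon\Delta\mathbf u,\qquad \operatorname{div}\mathbf u=0,\qquad \mathbf u|_{y=0}=0,\qquad \mathbf u|_{y=2}=(u_b,0). \tag{1}
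$$
The profile $\mu\in C^\infty([0,2])$ is positive on $(0,2)$ and satisfies
$$
\mu(0)=0,\quad \mu(2)=u_b\ge0,\quad \mu'(0)>0,\quad \mu'(2)\ne0,\quad \mu''=\mu'''=0\ \text{ at }y=0,2. \tag{2}
$$

### 1.1. Known results

Iyer and Zhou [IZ, Theorem 1] assume that $\mu^{(j)}$ vanishes at both walls for $2\le j\le N_0$, with $N_0$ large and unspecified. They obtain a unique solution with
$$
\|u-\mu\|_\infty+\|v\|_\infty\le c_0(\mu)\,\varepsilon,\qquad c_0(\mu)\lesssim\|\mu'''/\mu\|_{W^{100,\infty}}.
$$
Their setting has $\varepsilon$ and $L$ small, and $\mu>0$ in the interior (their norms involve the square root of the background velocity). Uniqueness refers to a small remainder around an approximate solution. That remainder vanishes at $x=0$ and is stress-free at $x=L$. Some such end conditions are necessary; see Section 5.

Their proof constructs two Euler correctors, two boundary layers at each wall, and an auxiliary pressure, under corner compatibility conditions. It then couples an energy estimate with a positivity estimate. The $L^\infty$ bound is taken from Guo and Nguyen [GN] and rests on Stokes regularity in domains with corners.

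Jiang and Zhou [JZ] later obtained strong solutions and the rate $O(\varepsilon)$ under different end conditions, when $L$, $\mu''/\mu$ and $\mu'''/\mu$ are small. They use a longer expansion, with layers of thickness $\varepsilon^{1/3}$ and $\varepsilon^{1/2}$. Recent constructions treat Navier slip walls [GY] and forced periodic flows near Poiseuille flow [JST]. I know of no earlier simplification of the proof in [IZ].

### 1.2. Results

Write $\|\cdot\|$ for the $L^2(\Omega)$ norm, $D$ for the symmetric gradient, $\nabla^\perp=(\partial_y,-\partial_x)$, and $d(y)=y(2-y)$. By (2), the functions $\mu'''/\mu$ and $\mu''/\mu^2$ are smooth on $[0,2]$. Put
$$M=\|\mu'''/\mu\|_{W^{1,\infty}},$$
and fix $\Lambda\ge1$ such that
$$
\|\mu\|_{C^3}+M\le\Lambda,\qquad d\le\Lambda\mu,\qquad |\mu''|\le\Lambda\mu^2,\qquad 1\le\Lambda(\mu^2+\mu'^2). \tag{3}
$$
The positive constants $c,C,\varepsilon_0$ depend only on $L$ and $\Lambda$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi(t)=0$ for $t\le\frac12$ and $\chi(t)=1$ for $t\ge1$.

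A *reference pair* is a pair $(\mathbf u^a,p^a)\in H^2\times H^1$ in which $\mathbf u^a$ is divergence-free and satisfies the wall conditions in (1). We write
$$
\mathbf a=\mathbf u^a-\mathbf u^0,\qquad \mathcal R=\mathbf u^a\cdot\nabla\mathbf u^a+\nabla p^a-\varepsilon\Delta\mathbf u^a .
$$
On $\mathbf w=\mathbf u-\mathbf u^a$ we impose the end conditions of [IZ]:
$$
\mathbf w=0\ \text{ at }x=0,\qquad \partial_yw_1+\partial_xw_2=0,\quad p-p^a=2\varepsilon\,\partial_xw_1\ \text{ at }x=L. \tag{4}
$$
Let $\Gamma$ be the union of the two walls and the side $x=0$. Let $\mathcal V$ be the space of divergence-free $H^1$ fields that vanish on $\Gamma$. As usual, $\mathbf u$ *solves* (1), (4) if $\mathbf w\in\mathcal V$ and
$$
\int_\Omega 2\varepsilon D\mathbf w:D\boldsymbol\varphi+(\mathbf u\cdot\nabla\mathbf u-\mathbf u^a\cdot\nabla\mathbf u^a+\mathcal R)\cdot\boldsymbol\varphi=0\qquad\text{for all }\boldsymbol\varphi\in\mathcal V. \tag{5}
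$$
The pressure is recovered as the Lagrange multiplier of the divergence constraint.

**Theorem 1.** *Let $L>0$ be arbitrary and $0<\varepsilon\le\varepsilon_0$. Define*
$$
H(y)=-\mu(y)\int_y^2\frac{\mu''}{\mu^2},\qquad \sigma(y)=\chi\Big(\frac{\mu d^2}{\varepsilon}\Big),\qquad \mathbf u^a=\mathbf u^0+\varepsilon\nabla^\perp(x\sigma H),\qquad p^a=0 .
$$
*Then (1), (4) has a unique solution satisfying*
$$
\|u-\mu\|_\infty+\|v\|_\infty\le C\,\|\mu'''/\mu\|_{W^{1,\infty}}\,\varepsilon .
$$
*It is unique even in the larger class $\|\mathbf u-\mathbf u^0\|_\infty\le c\,\varepsilon^{4/5}$.*

Here, as in [IZ], the end data come from the approximate solution. The argument does not depend on our particular choice. Define
$$
\omega=(\mu+\varepsilon^{1/3})^{-1/4},\qquad
\|\mathbf w\|_X=\|\mathbf w\|_\infty+\varepsilon^{1/4}\|\omega\nabla\mathbf w\|,\qquad
\|f\|_Y=\varepsilon^{-1/4}\Big\|\frac{\omega f}{\sqrt{\mu+\varepsilon^{3/5}}}\Big\| .
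$$

**Theorem 2.** *Let $L>0$ and $0<\varepsilon\le\varepsilon_0$. For every reference pair with $\|\mathbf a\|_X+\|\mathcal R\|_Y\le c\,\varepsilon^{4/5}$, problem (1), (4) has a solution with*
$$\|\mathbf u-\mathbf u^a\|_X\le C\|\mathcal R\|_Y .$$
*Every solution with $\|\mathbf u-\mathbf u^0\|_\infty\le c\,\varepsilon^{4/5}$ coincides with it.*

Theorem 2 also covers the end data generated by the expansion in [IZ]; see Section 5.

### 1.3. What is new

Theorem 1 gives the conclusion of [IZ] with $N_0=3$, with $W^{1,\infty}$ in place of $W^{100,\infty}$, for every $L$, and without compatibility conditions. The main contribution is the simpler proof.

* No partial differential equation is solved to build $\mathbf u^a$.
* We linearize at the shear itself, so no corrector enters the linear estimate.
* The linear estimate, including its $L^\infty$ part, comes from one test function that is admissible for weak solutions. No elliptic regularity is used.

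Beyond basic Sobolev space facts, we use the Fredholm alternative, the contraction principle, and Korn's inequality [DL]: $\|\mathbf w\|_{H^1}\le C\|D\mathbf w\|$ for $H^1$ fields vanishing on $\Gamma$.

Several ingredients have precedents. Testing with an $x$-derivative is the positivity idea of [GN, IZ]. Our weight is a variant of the division by the background velocity in [GN, GI, GZ]. Cutting off a stream function near a wall follows Kato [K]. Obtaining fractional regularity from one-sided translations is in the spirit of Savaré's version [S] of Nirenberg's difference-quotient method.

## 2. The linear estimate

Let $\mathcal L\mathbf w=\mu\,\partial_x\mathbf w+\mu'w_2\,\mathbf e_1$ be the convection term linearized at $\mathbf u^0$.

**Proposition 3.** *For $\varepsilon\le\varepsilon_0$ and $f\in L^2(\Omega)^2$ there is a unique $\mathbf w=\mathcal Gf\in\mathcal V$ such that*
$$
\int 2\varepsilon D\mathbf w:D\boldsymbol\varphi+\mathcal L\mathbf w\cdot\boldsymbol\varphi=\int f\cdot\boldsymbol\varphi\qquad\text{for all }\boldsymbol\varphi\in\mathcal V. \tag{6}
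$$
*It satisfies $\|\mathcal Gf\|_X\le C_0\|f\|_Y$, where $C_0=C_0(L,\Lambda)\ge1$.*

The first term in (6) is coercive by Korn's inequality. The second is bounded on $H^1\times L^2$, so it is a compact perturbation. By the Fredholm alternative, it suffices to prove the bound for an arbitrary solution $\mathbf w\in\mathcal V$.

Let $V=\{\phi\in H^2(\Omega):\phi=0,\ \nabla\phi=0\text{ on }\Gamma\}$. Since $\Omega$ is simply connected and $\Gamma$ is connected, $\mathcal V=\nabla^\perp V$. Write $\mathbf w=\nabla^\perp\phi$ and $S\phi=(2\phi_{xy},\,\phi_{yy}-\phi_{xx})$. Then (6) reads
$$
\int\varepsilon\,S\phi\cdot S\zeta+\mu\nabla\phi_x\cdot\nabla\zeta-\mu'\phi_x\zeta_y=\int f\cdot\nabla^\perp\zeta\qquad(\zeta\in V), \tag{7}
$$
and Korn's inequality gives $\|\nabla^2\zeta\|\le C\|S\zeta\|$ on $V$.

### 2.1. A weight

Let $K\ge1$ be a large number, to be fixed in Step 2 below. Until then, all constants are independent of $K$. Set
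$$
\eta=K\varepsilon^{1/3},\qquad m=\mu+\eta,\qquad \kappa=\frac1{2\Lambda L^2},\qquad N(\theta)^2=\int\mu|\nabla\theta|^2+\frac{\theta^2}{m}.
$$
We take $\varepsilon\le1$ so small that $\eta\le\kappa$ and $\sqrt\varepsilon\le L$.

The first term of $N^2$ does not control the second uniformly in $\eta$: this is the critical case of Hardy's inequality. Conjugating by a weight supplies the missing term. Define
$$
b(t)=\tfrac14\chi(t/\eta)+\tfrac14\chi(t/\kappa),\qquad g(y)=\eta^{1/4}\exp\int_0^{\mu(y)}\frac{b(t)}t\,\mathrm dt,\qquad \ell=\frac{g'}g=\frac{b(\mu)\mu'}{\mu}.
$$
We have $\int_0^s\chi(t)\,\mathrm dt/t=\log(1+s)+O(1)$, and $\ell=0$ where $\mu\le\eta/2$. Therefore
$$
g\asymp m^{1/4},\qquad |\ell|\le\frac Cm,\qquad |\ell|\le\frac{C\sqrt\mu}{\eta^{3/2}},\qquad \ell^2+|\ell'|\le\frac C{m^2}\le\frac{C}{\eta^{3/2}\sqrt m}. \tag{8}
$$
Since $\sqrt\varepsilon\,\eta^{-3/2}=K^{-3/2}$, the product rule gives
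$$
\sqrt\varepsilon\,\big\|g^{\mp1}\nabla^2(g^{\pm1}z)-\nabla^2z\big\|\le CK^{-3/2}N(z)\qquad(z\in V). \tag{9}
$$

Substitute $\phi=g\xi$ and $\zeta=z/g$ in (7), and put $S_\pm z=g^{\mp1}S(g^{\pm1}z)$. Then $\xi\in V$ and
$$
\varepsilon\int S_+\xi\cdot S_-z+r(\xi_x,z)=\int f\cdot\nabla^\perp(z/g)\qquad(z\in V), \tag{10}
$$
where
$$
r(\theta,z)=\int\mu\,\theta_xz_x+\big(\mu\theta_y+(\mu\ell-\mu')\theta\big)(z_y-\ell z).
$$

**Lemma 4.** *If $\theta,z\in H^1(\Omega)$ vanish on $\Gamma$, then*
$$
|r(\theta,z)|\le CN(\theta)\big(N(z)+\sqrt\eta\,\|\nabla z\|\big),\qquad r(\theta,\theta)\ge cN(\theta)^2 .
$$

*Proof.* The first bound follows from (8) and Cauchy–Schwarz, with weights $m^{-1/2}$ and $m^{1/2}$ on the two factors of the second term.

For the second bound, write $r=r(\theta,\theta)$ and $b=b(\mu)\in[0,\frac12]$. Integration by parts gives
$$
r=\int\mu|\nabla\theta|^2+\big(W+\tfrac12\mu''\big)\theta^2,\qquad W=b(1-b)\frac{\mu'^2}\mu\ge0. \tag{11}
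$$

We first control the $\mu''$ term. Let $\beta=\frac{(\mu-\kappa)_+}{2(\mu+\kappa)}$. Where $\mu>\kappa$ we have $\beta^2+\mu\,\partial_\mu\beta=\frac14=b(1-b)$, and elsewhere $\beta=0$. Hence
$$
0\le\int\mu\Big(\theta_y-\frac{\beta\mu'}\mu\theta\Big)^2
=\int\mu\theta_y^2+\Big((\beta^2+\mu\,\partial_\mu\beta)\frac{\mu'^2}\mu+\beta\mu''\Big)\theta^2
\le\int\mu\theta_y^2+(W+\beta\mu'')\theta^2 .
$$
Now use $0\le\frac12-\beta\le\kappa/\mu$, the bound $|\mu''|\le\Lambda\mu^2$, and Poincaré's inequality in $x$:
$$
r\ge\int\mu\theta_x^2+(\tfrac12-\beta)\mu''\theta^2\ge(L^{-2}-\kappa\Lambda)\int\mu\theta^2=\frac1{2L^2}\int\mu\theta^2 .
$$
Together with (11), this yields
$$
\int\mu|\nabla\theta|^2+(W+\mu+|\mu''|)\theta^2\le Cr. \tag{12}
$$

Next let $I^2=\int\mu'^2\theta^2/m$. Considering $\mu\ge\eta$ and $\mu<\eta$ separately, we find
$$
\frac{\mu'^2}m\le6W+\frac{2\eta\mu'^2}{m^2}=6W+2\Big(\frac{\mu\mu'}m\Big)'-\frac{2\mu\mu''}m .
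$$
Multiply by $\theta^2$, integrate by parts, and use (12). This gives $I^2\le Cr+4I\|\sqrt\mu\,\theta_y\|$, so $I^2\le Cr$. Finally, $1/m\le\Lambda(\mu+\mu'^2/m)$ by (3). ∎

We also need an interpolation inequality. For $s>0$, the set $\{\mu<s\}$ lies within distance $\Lambda s$ of the walls. Poincaré's inequality in $y$ therefore gives $\|\nabla z\|^2\le s^{-1}N(z)^2+Cs^2\|\nabla^2z\|^2$ for $z\in V$. Optimizing in $s$,
$$
\|\nabla z\|\le CN(z)^{2/3}\|\nabla^2z\|^{1/3}. \tag{13}
$$

### 2.2. Proof of Proposition 3

Extend all functions by zero to $x<0$. For $0<h\le L$ define
$$
\tau_h\theta(x,y)=\theta(x-h,y),\qquad J_h=\frac1h\int_0^h\tau_t\,\mathrm dt,\qquad z_h=\xi-\tau_h\xi=hJ_h\xi_x .
$$
The shift $\tau_h$ maps $V$ to $V$ and commutes there with $S_+$. It is a contraction in every $L^2(\Omega)$ norm whose weight depends only on $y$. Note that $z_L=\xi$.

The following quantities are finite because $\xi\in H^2$:
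$$
P=N(\xi_x),\qquad Q=P+\varepsilon^{3/10}\|\nabla\xi_x\|,\qquad E_h=\sqrt\varepsilon\,\|\nabla^2z_h\|,\qquad F=\Big\|\frac f{g\sqrt{\mu+\varepsilon^{3/5}}}\Big\| .
$$
Minkowski's inequality and (13) give
$$
N(z_h)\le hP,\qquad \|\nabla z_h\|\le h\|\nabla\xi_x\|,\qquad \sqrt\eta\,\|\nabla z_h\|\le CK^{1/2}(hP)^{2/3}E_h^{1/3}. \tag{14}
$$

**Step 1: test with $z_h$.** Because the shift is a contraction,
$$
\int S_+\xi\cdot S_+z_h=\tfrac12\|S_+z_h\|^2+\tfrac12\big(\|S_+\xi\|^2-\|\tau_hS_+\xi\|^2\big)\ge\tfrac12\|S_+z_h\|^2 .
$$
By (9) and (14),
$$
\varepsilon\Big|\int S_+\xi\cdot(S_-z_h-S_+z_h)\Big|\le CK^{-3/2}(E_L+P)\,hP .
$$
By (8), (14) and $\varepsilon^{3/5}\le\eta$,
$$
\Big|\int f\cdot\nabla^\perp(z_h/g)\Big|\le CF\big(N(z_h)+\varepsilon^{3/10}\|\nabla z_h\|\big)\le ChFQ .
$$
Taking $z=z_h$ in (10), we obtain the inequality on which the rest of the proof is based:
$$
\frac\varepsilon2\|S_+z_h\|^2+r(\xi_x,z_h)\le ChB,\qquad B:=K^{-3/2}(E_L+P)P+FQ . \tag{15}
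$$

**Step 2: close the estimate.** Drop the first term in (15), divide by $h$, and let $h\to0$. Since $z_h/h=J_h\xi_x\to\xi_x$ in $H^1$, Lemma 4 gives
$$P^2\le CB .$$

For fixed $h$, Korn's inequality and (9) give $E_h\le C\sqrt\varepsilon\,\|S_+z_h\|+ChP$. Hence (15), Lemma 4 and (14) imply
$$
E_h^2\le ChB+CK^{1/2}h^{2/3}P^{5/3}E_h^{1/3}.
$$
By Young's inequality,
$$E_h^2\le CK^{3/5}h^{4/5}B .$$
Insert these bounds, with $h=L$, in the definition of $B$. The result is $B\le CK^{-6/5}B+FQ$. We now fix $K=K(L,\Lambda)$ so large that $B\le2FQ$.

It remains to bound $Q$. By (14), $\|\nabla z_h\|\le C\varepsilon^{-1/6}h^{4/5}\sqrt B$. The identity
$$\xi_x=\frac{z_h}h+\frac1h\int_0^h\partial_xz_t\,\mathrm dt$$
then gives
$$
\|\nabla\xi_x\|\le C\big(\varepsilon^{-1/6}h^{-1/5}+\varepsilon^{-1/2}h^{2/5}\big)\sqrt B .
$$
At $h=\sqrt\varepsilon$ the bracket is at most $2\varepsilon^{-3/10}$. Thus $Q\le C\sqrt B$, and therefore $\sqrt B\le CF$. For all $0<h\le L$ we have proved
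$$
N(z_h)\le ChF,\qquad \sqrt\eta\,\|\nabla z_h\|\le Ch^{4/5}F,\qquad E_h\le Ch^{2/5}F. \tag{16}
$$

**Step 3: the uniform bound.** Let $\mathbf w_h=\mathbf w-\tau_h\mathbf w=\nabla^\perp(gz_h)$. By (8), (9) and (16),
$$
\|g\,\mathbf w_h\|\le Ch^{4/5}F,\qquad \|g^{-1}\nabla\mathbf w_h\|\le C\varepsilon^{-1/2}h^{2/5}F .
$$
Since $K$ is fixed, $g^{-1}\asymp\omega$ and $F\asymp\varepsilon^{1/4}\|f\|_Y$. Taking $h=L$ gives $\varepsilon^{1/4}\|\omega\nabla\mathbf w\|\le C\|f\|_Y$.

Because $\mathbf w_h$ vanishes at $y=0$,
$$
\int_0^L\sup_y|\mathbf w_h|^2\,\mathrm dx\le2\|g\,\mathbf w_h\|\,\|g^{-1}\partial_y\mathbf w_h\|\le Ch^{6/5}\|f\|_Y^2 .
$$
Cauchy–Schwarz in $x$ now gives $\|J_h\mathbf w_h\|_\infty\le Ch^{1/10}\|f\|_Y$. Also, $J_h\mathbf w-J_{2h}\mathbf w=\frac12J_h\mathbf w_h$, and $J_h\mathbf w\to\mathbf w$ in $L^2$ as $h\to0$. With $h_j=2^{-j}L$, it follows that
$$
\mathbf w=J_L\mathbf w_L+\frac12\sum_{j\ge1}J_{h_j}\mathbf w_{h_j}.
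$$
Summing the geometric series gives $\|\mathbf w\|_\infty\le C\|f\|_Y$. ∎

## 3. Proof of Theorem 2

Since $\frac14+\frac3{10}+\frac14=\frac45$, the definitions of the norms give
$$
\|\mathbf w\cdot\nabla\tilde{\mathbf w}\|_Y\le\varepsilon^{-4/5}\|\mathbf w\|_\infty\|\tilde{\mathbf w}\|_X . \tag{17}
$$
On the Banach space $\mathcal V\cap L^\infty$ with norm $\|\cdot\|_X$, equation (5) is the fixed-point problem
$$
\mathbf w=\mathcal T\mathbf w:=-\mathcal G\big(\mathcal R+(\mathbf a+\mathbf w)\cdot\nabla(\mathbf a+\mathbf w)-\mathbf a\cdot\nabla\mathbf a\big).
$$
The quadratic terms for $\tilde{\mathbf w}$ and $\mathbf w$ differ by
$$(\mathbf a+\tilde{\mathbf w})\cdot\nabla(\tilde{\mathbf w}-\mathbf w)+(\tilde{\mathbf w}-\mathbf w)\cdot\nabla(\mathbf a+\mathbf w).$$
Proposition 3 and (17) therefore give $\|\mathcal T0\|_X\le C_0\|\mathcal R\|_Y$ and
$$
\|\mathcal T\tilde{\mathbf w}-\mathcal T\mathbf w\|_X\le C_0\varepsilon^{-4/5}\big(\|\mathbf a+\tilde{\mathbf w}\|_\infty+\|\mathbf a+\mathbf w\|_X\big)\|\tilde{\mathbf w}-\mathbf w\|_X . \tag{18}
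$$

Take $c=1/(16C_0^2)$. On the ball $\|\mathbf w\|_X\le2C_0\|\mathcal R\|_Y$ we have $\|\mathbf a+\mathbf w\|_X\le\varepsilon^{4/5}/(8C_0)$, so the Lipschitz factor in (18) is at most $\frac14$. Hence $\mathcal T$ maps this ball to itself and has a fixed point $\mathbf w$ in it.

Let $\mathbf u^a+\tilde{\mathbf w}$ be any solution with $\|\mathbf a+\tilde{\mathbf w}\|_\infty\le c\,\varepsilon^{4/5}$. Then $\tilde{\mathbf w}$ is a fixed point of $\mathcal T$, and the factor in (18) is again at most $\frac14$. Thus $\tilde{\mathbf w}=\mathbf w$. ∎

## 4. Proof of Theorem 1

If $s$ lies between $y$ and the wall nearest to $y$, then (3) gives
$$
\mu(s)\le\mu(y)+\Lambda d(y)\le C\mu(y). \tag{19}
$$

**Lemma 5.** *Let $\Phi\in C^3(\overline\Omega)$ vanish on the walls, let $\Pi\in C^1(\overline\Omega)$, and suppose that*
$$
\mathcal L\nabla^\perp\Phi+\nabla\Pi=\mu''\mathbf e_1. \tag{20}
$$
*Put $A=\|\Phi\|_{C^3}$. Then $\mathbf a=\varepsilon\nabla^\perp(\sigma\Phi)$ and $p^a=\varepsilon\Pi$ define a reference pair with*
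$$
\|\mathbf a\|_X\le CA\varepsilon,\qquad \|\mathcal R\|_Y\le C(A\varepsilon+A^2\varepsilon^{6/5}).
$$

*Proof.* The field $\mathbf a$ is divergence-free and vanishes near the walls. Outside the layer $Z=\{y:\mu d^2\le\varepsilon\}$ we have $\sigma=1$.

Let $y_*=\max(Z\cap[0,1])$. By (19), $\int_0^{y_*}\sqrt\mu\le Cd(y_*)\sqrt{\mu(y_*)}\le C\sqrt\varepsilon$. The same argument applies at the upper wall, so
$$
\int_Z\sqrt\mu\,\mathrm dy\le C\sqrt\varepsilon . \tag{21}
$$

Since $d\le\Lambda\mu$, we have $|(\mu d^2)^{(j)}|\le C\mu d^{2-j}$ for $j\le3$, and hence $|\sigma^{(j)}|\le Cd^{-j}$. Also $|\Phi|+|\Phi_x|\le CAd$. It follows that $|\nabla^j(\sigma\Phi)|\le CAd^{1-j}$ for $j=1,2,3$. On the support of $\sigma$ we have $d^{-2}\le2\mu/\varepsilon$. Therefore
$$
|\mathbf a|\le CA\varepsilon,\qquad |\nabla\mathbf a|\le CA(\varepsilon+\sqrt{\varepsilon\mu}\,1_Z),\qquad \varepsilon|\Delta\mathbf a|\le CA(\varepsilon^2+\varepsilon\mu1_Z).
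$$
Using (21) and $\omega\le\min(\mu^{-1/4},\varepsilon^{-1/12})$, we get $\|\mathbf a\|_X\le CA\varepsilon$.

Put $\psi=(\sigma-1)\Phi$. By (20),
$$
\mathcal R=\varepsilon\mathcal L\nabla^\perp\psi-\varepsilon\Delta\mathbf a+\mathbf a\cdot\nabla\mathbf a,\qquad
|\mathcal L\nabla^\perp\psi|=|\mu\nabla^\perp\psi_x-\mu'\psi_x\mathbf e_1|\le CA\mu1_Z .
$$
So the first two terms of $\mathcal R$ are bounded pointwise by $CA(\varepsilon\mu1_Z+\varepsilon^2)$. We have
$$
\|\varepsilon\mu1_Z\|_Y^2\le C\varepsilon^{3/2}\int_Z\sqrt\mu\,\mathrm dy\le C\varepsilon^2,\qquad
\|\varepsilon^2\|_Y\le C\varepsilon^{2-\frac14-\frac1{12}-\frac3{10}}\le C\varepsilon .
$$
Finally, $\|\mathbf a\cdot\nabla\mathbf a\|_Y\le CA^2\varepsilon^{6/5}$ by (17). ∎

The function $H$ of Theorem 1 satisfies $\mu H'-\mu'H=\mu''$. Hence $\Phi=xH(y)$ and $\Pi=0$ solve (20). Moreover $H(0)=H(2)=0$.

To bound $H$, integrate $|\mu'''|\le M\mu$ from the nearest wall and use (19). This gives $|\mu''|\le CMd\mu\le CM\mu^2$, and so $|H|\le CM\mu$. The identities
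$$
H'=\mu'\frac H\mu+\frac{\mu''}\mu,\qquad H''=\frac{\mu''}\mu H+\frac{\mu'''}\mu,\qquad \Big(\frac{\mu''}\mu\Big)'=\frac{\mu'''}\mu-\mu'\frac{\mu''}{\mu^2}
$$
now show that $\|H\|_{C^3}\le CM$.

Since $M\le\Lambda$, Lemma 5 gives $\|\mathbf a\|_X+\|\mathcal R\|_Y\le CM\varepsilon$. This is at most $c\,\varepsilon^{4/5}$ for small $\varepsilon$. Theorem 2 provides the solution, its uniqueness, and the bound
$$
\|\mathbf u-\mathbf u^0\|_\infty\le\|\mathbf a\|_X+C\|\mathcal R\|_Y\le CM\varepsilon .
$$
This proves Theorem 1. ∎

## 5. Complements

Nothing in this section is used above.

**The end data of [IZ].** Suppose that a reference pair satisfies
$$
\|\mathbf a\|_\infty\le c_0\varepsilon,\qquad \|\nabla\mathbf a\|\le c_0\varepsilon^{3/4},\qquad \|\mathcal R\|\le c_0\varepsilon^2 .
$$
These are the sizes that the appendix of [IZ] gives for the expansion defining their end data. Then $\|\mathbf a\|_X\le2c_0\varepsilon^{11/12}$ and $\|\mathcal R\|_Y\le c_0\varepsilon^{41/30}$. For small $\varepsilon$, Theorem 2 gives existence and uniqueness with these data, together with
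$$\|\mathbf u-\mathbf u^a\|_\infty\le Cc_0\varepsilon^{41/30},\qquad \|\mathbf u-\mathbf u^0\|_\infty\le Cc_0\varepsilon .$$

**End conditions are needed for uniqueness.** Lemma 5 applies equally to $\Phi=(x+s)H$ for $0\le s\le1$. If $M\neq0$ and $\varepsilon$ is small, these choices give solutions of (1) with distinct inflow velocities, all within $CM\varepsilon$ of $\mathbf u^0$.

**Flows near Couette.** Let $\mu=y+\alpha\tilde\mu$, where the smooth function $\tilde\mu$ and its first three derivatives vanish at the walls. Suppose that $0\le\alpha\le\alpha_0$ and $y+\alpha_0\tilde\mu>0$ on $(0,2]$. Then (3) holds with a single $\Lambda$, and $M\lesssim\alpha$. Theorem 1 gives $\|u-\mu\|_\infty+\|v\|_\infty\lesssim\alpha\varepsilon$ uniformly in $\alpha$, which may therefore depend on $\varepsilon$. This recovers [IZ, Corollary 2], now for every $L$.
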